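\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\Gal}{\mathrm{Gal}}

\title[Cubic pencils and multiplicative excellent families]{Cubic pencils and the multiplicative excellent families of type $E_7$ or $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without machine computation, of the theorem of Kumar and Shioda that two families of rational elliptic surfaces are multiplicative excellent for the Weyl groups of $E_7$ and $E_8$. The Weierstrass coefficients are expressed in closed form through the classical invariants of a pencil of plane cubics. A dimension count then shows that they generate the same ring as the fundamental characters.
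\end{abstract}

\maketitle

\section{Introduction}

The coefficients of a monic polynomial generate the symmetric functions of its roots. Certain families of rational elliptic surfaces, called \emph{excellent}, have a similar property: the Weierstrass coefficients generate the invariants of a Weyl group, which acts on the points where the sections meet a singular fiber. By specialization, such a family yields number fields with a large Galois group, and also elliptic curves of high rank over $\Q(t)$.

Shioda \cite{Sh2} constructed excellent families for $E_6$, $E_7$ and $E_8$ using an additive fiber, and later \cite{Sh4} one for $E_6$ using a multiplicative fiber. Kumar and Shioda \cite{KS} settled the multiplicative case for $E_7$ and $E_8$. They eliminate variables to obtain polynomials of degrees $56$, $126$ and $240$, express the top coefficients through the fundamental characters, and solve the resulting equations. This is done by computer, and for $E_8$ the resultant has to be recovered by interpolation. Related formulas were found in string theory by Eguchi and Sakai \cite{ES}, by a computer calculation in Hecke algebras by Etingof, Oblomkov and Rains \cite[Section 9]{EOR}, and again computationally by Alexeev and Thompson \cite{AT}.

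The proof given here is as follows. A marking of the Mordell-Weil lattice singles out nine disjoint sections. Contracting them gives a pencil of plane cubics, which can be written down from the points where the sections meet the multiplicative fiber. The invariants $c_4$ and $c_6$ of this pencil express the Weierstrass coefficients as Laurent polynomials. These are invariant under the Weyl group because the marking was arbitrary. Finally, $c_4$ and $c_6$ have degrees only $4$ and $6$, and algebraically independent invariants of such low degree must generate all the others.

Several ingredients are known. Describing a rational surface by points on an anticanonical cycle is the method of Looijenga \cite{Lo}, and nine points on a nodal cubic appear in the theory of $q$-Painlev\'e equations \cite{KMNOY}. The closest precedent for our formulas is the work of Mohri \cite{M}, who passes from cubic pencils to Seiberg-Witten curves by the classical invariants. Equations which display only a subgroup of the Weyl group also occur in \cite{EOR, KY}. For $E_8$, the agreement between the weights of the Weierstrass coefficients and the coefficients of the highest root is familiar from \cite{FMW}, and the same weights appear in \cite{ES}. Our contribution is to combine these ideas into an argument in which the invariants never have to be expanded.

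Theorems \ref{excellentE7} and \ref{excellentE8} below contain the main result of \cite{KS} in full (Theorems 5 and 14 of the arXiv version), together with the equality $\Q[\chi_1,\dots,\chi_n]=\Q[\la]$ of its Theorems 6 and 15. Those two theorems also print the expansions of the $\chi_i$ in $\la$, from which \cite{KS} deduce their main result. We do not recompute these tables. Their role is taken by the closed formulas of Theorems \ref{formulaE7} and \ref{formulaE8}.

\section{Mordell-Weil lattices and plane cubics}

Let $n=7$ or $8$, let $\la$ be an $n$-tuple of indeterminates, and let $k$ be an algebraic closure of $k_0=\Q(\la)$. We shall write both families as
\begin{equation}\label{W}
E:\quad y^2+txy=x^3+p(t)\,x+q(t),\qquad \deg p=2,\quad \deg q=n-3.
\end{equation}
The leading coefficient of $q$ will be $\pm1$, and the other $n$ coefficients of $p$ and $q$ will be nonzero rational multiples of the entries of $\la$. The usual invariants $c_4$ and $c_6$ of this equation are
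\begin{equation}\label{c46}
t^4-48p \qquad\text{and}\qquad -t^6+72t^2p-864q.
\end{equation}
Let $S_\la$ be the associated rational elliptic surface over $k$, and $D$ its fiber at $t=\infty$. Since $q(0)$ is transcendental over the other coefficients, the polynomials \eqref{c46} are coprime. For the same reason the affine surface \eqref{W} is smooth, by generic smoothness. So every fiber other than $D$ is irreducible.

The group $\Gal(k/k_0)$ acts on the Mordell-Weil lattice $M_\la=E(k(t))$ by a representation $\rho_\la$. The fixed field $k_\la$ of its kernel is the \emph{splitting field}. Put $W=W(E_n)$.

\begin{definition}[\cite{KS}]
The family is \emph{multiplicative excellent} for $W$ if $\rho_\la$ has image $W$, and there is a Galois equivariant homomorphism $s:M_\la\to k^*$ whose values $u_1,\dots,u_n$ on a basis are algebraically independent and satisfy $\Q[u_1^{\pm1},\dots,u_n^{\pm1}]^W=\Q[\la]$.
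\end{definition}

We use the following standard facts.

\smallskip
(A) \cite[Sections 8 and 10]{Sh1}. A rational elliptic surface has Picard number $10$, its fibers form the complete anticanonical system, and its sections are $(-1)$-curves. The Mordell-Weil group is the lattice $E_8$ if all fibers are irreducible, and $E_7^*$ if the only reducible fiber has type $\mathrm I_2$. In these cases a section $R\ne O$ has height $2+2(R\cdot O)$, less $1/2$ if it meets the non-identity component. By translation, two sections are therefore disjoint if their difference has height $2$ or $3/2$.

\smallskip
(B) \cite[Chapter IV]{Si}. Put $u=1/t$. The smooth locus $D^\circ$ of $D$ is an algebraic group, and specialization $E(k((u)))\to D^\circ(k)$ is a surjective homomorphism. Translation by a point of $E(k((u)))$ extends to an automorphism of the minimal regular model over $k[[u]]$.

\smallskip
(C) \cite{ART, F}. Ternary cubic forms $f(X,Y,Z)$ have $\mathrm{SL}_3$-invariants $c_4(f)$ and $c_6(f)$, homogeneous of degrees $4$ and $6$ and with rational coefficients, such that in characteristic zero the Jacobian of a smooth cubic $f=0$ is $y^2=x^3-27c_4(f)x-54c_6(f)$. For a \emph{diagonal} form $\alpha X^3+\beta Y^3+\gamma Z^3+mXYZ$, with $\delta=\alpha\beta\gamma$, they are
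\begin{equation}\label{hesse}
c_4=m^4-216\,\delta m,\qquad c_6=-m^6-540\,\delta m^3+5832\,\delta^2.
\end{equation}

Invariance under diagonal matrices has two consequences for $d=4,6$.
\begin{enumerate}
\item[(C1)] Each term of $c_d$ is, up to a constant, the product of the coefficients of $d$ monomials whose product is $(XYZ)^d$.
\item[(C2)] If $G$ is diagonal, the coefficients of $t^d$ and $t^{d-1}$ in $c_d(F-tG)$ do not change when the non-diagonal terms of $F$ are deleted.
\end{enumerate}
For (C2), note that the first coefficient does not involve $F$. The second is linear in $F$ and invariant under $\mathrm{diag}(\zeta_3,\zeta_3^{-1},1)$, whose fixed forms are exactly the diagonal ones.

We also need a convention at a node $N$ of $D$. Suppose that a function $s$ on the normalization of $D$ has a simple zero on one branch at $N$ and a simple pole on the other. Call local coordinates $(\xi,\eta)$ on the surface \emph{adapted to $s$} if, to first order, they restrict to $(s,0)$ on the first branch and to $(0,1/s)$ on the second. They are unique to first order. Hence the product $\xi\eta$ is well defined modulo the cube of the maximal ideal at $N$, and is unchanged if $s$ is multiplied by a nonzero constant. We write $\equiv$ for congruence modulo this cube.

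\section{The $E_7$ case}

\subsection{Results}

The first family is
$$
y^2+txy=x^3+(p_0+p_1t+p_2t^2)\,x+q_0+q_1t+q_2t^2+q_3t^3-t^4,
$$
with $\la=(p_0,p_1,p_2,q_0,\dots,q_3)$. We begin with the specialization map of \cite{KS}, adding a statement about the node.

\begin{lemma}\label{fiberE7}
The fiber $D=\Theta_0+\Theta_1$ has type $\mathrm I_2$. Define $s=(y+tx)/y$ on the identity component $\Theta_0$, and $s=y/t^2$ on $\Theta_1$. Then $s:D^\circ\to\G_m$ is a homomorphism, and it maps each component isomorphically onto $\G_m$. At one node $N$ it has a zero on $\Theta_0$ and a pole on $\Theta_1$, and there $u\equiv-\xi\eta$ in adapted coordinates.
\end{lemma}

\begin{proof}
With $\bar x=x/t^2$ and $\bar y=y/t^3$, the equation becomes
$$
\bar y^2+\bar x\bar y+u^2=\bar x^3+u^2g,\qquad g\in(\bar x,u).
$$
At $u=0$ this is a nodal cubic, with the classical parametrization of its group of smooth points by $\G_m$:
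\begin{equation}\label{param}
\bar x=\frac{s}{(s-1)^2},\qquad \bar y=\frac{s}{(s-1)^3}.
\end{equation}
The origin is an ordinary double point of the surface. Blowing it up produces the conic $\Theta_1$, parametrized by $(\bar x:\bar y:u)=(-s-s^{-1}:s:1)$. The two components meet where $s\in\{0,\infty\}$. The node $N=(1:-1:0)$ has $s=0$ on $\Theta_0$ and $s=\infty$ on $\Theta_1$. The blow-up coordinates $(\xi,\eta)=(-\bar y,\,u/\bar y)$ are adapted there, and $u=-\xi\eta$.

Let $a$ be a smooth point of $D$ on $\Theta_0$. Translation by a lift of $a$ multiplies $s$ by $s(a)$ on $\Theta_0$. It therefore fixes both nodes, and multiplies $s$ by some constant $\kappa$ on $\Theta_1$. It multiplies $\xi\eta$ by $s(a)/\kappa$ to leading order, but preserves $u$, so $\kappa=s(a)$. Negation $\bar y\mapsto-\bar x-\bar y$ acts on $\Theta_1$ by $s\mapsto 1/s$, so the point $s=1$ of $\Theta_1$ has order $2$. Thus $D^\circ=\G_m\times\Z/2\Z$, and $s$ is the first projection.
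\end{proof}

So $M_\la\cong E_7^*$. Specializing sections gives a homomorphism $s:M_\la\to k^*$, which is Galois equivariant because its formulas have rational coefficients.

We use the following model of $E_7^*$. Take vectors $\eps_1,\dots,\eps_6$ with $\langle\eps_i,\eps_j\rangle=\delta_{ij}-1/6$ and, orthogonal to them, vectors $\eps_7,\eps_8,\eps_9$ with $\langle\eps_i,\eps_j\rangle=\delta_{ij}-1/3$. Each group sums to zero, and together they span $L'=A_5^*\oplus A_2^*$. Define the \emph{class} of $\sum m_i\eps_i$ to be $\sum m_i$ modulo $3$, and let $L$ be the sublattice of class $0$. These are the vectors of $L'$ which pair integrally with $\eps_1+\eps_2+\eps_7$, a vector of norm $2$. Hence $L^*$ is generated by this vector and $A_5\oplus A_2$. It is a root lattice of rank $7$ and determinant $18/3^2=2$, so $L\cong E_7^*$.

Write $e^\mu$ for the basis elements of the group algebra $\Q[L]$, and let $T$ be the torus $\operatorname{Spec}\Q[L]$. By \cite{Sh3}, the lattice $E_n^*$ has generators $v_0,\dots,v_n$ with the single relation $v_1+\dots+v_n=3v_0$. Thus $T$ is the toric hypersurface $s_1\cdots s_n=r^3$ of \cite{KS}, where $s_i=e^{v_i}$ and $r=e^{v_0}$.

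A \emph{marking} is an isometry $\phi:L\to M_\la$. It defines a ring homomorphism
$$
\sigma_\phi:\Q[L]\to k,\qquad e^\mu\mapsto s(\phi(\mu)).
$$
Let $\chi_1,\dots,\chi_n\in\Q[L]$ be the characters of the fundamental representations.

\begin{theorem}\label{excellentE7}
For any marking $\phi$, the map $\sigma_\phi$ is injective. Identify $\Q[L]$ with its image. Then
\begin{enumerate}
\item $\rho_\la$ identifies $\Gal(k_\la/k_0)$ with $W=W(E_7)$;
\item $k_\la$ is the purely transcendental extension $\Q(T)$ of $\Q$, and $\Q(T)^W=k_0$;
\item $\Q[L]^W=\Q[p_0,p_1,p_2,q_0,q_1,q_2,q_3]=\Q[\chi_1,\dots,\chi_7]$.
\end{enumerate}
In particular, the family is multiplicative excellent.
\end{theorem}

The Weierstrass coefficients are given by a closed formula. Put $z_i=e^{\eps_i}\in\Q[L']$. Let $a_j$ be the $j$th elementary symmetric polynomial of $z_1,\dots,z_6$, and $b_j$ that of $z_7,z_8,z_9$, so that $a_6=b_3=1$. Set
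\begin{align*}
G&=XYZ-Z^3,\\
F&=X^3+b_2X^2Y+b_1XY^2+Y^3-(a_1X^2+a_5Y^2)Z\\
&\qquad+\big((a_2-b_2)X+(a_4-b_1)Y\big)Z^2-a_3Z^3.
\end{align*}
The form $F$ is chosen so that
\begin{equation}\label{restrict7}
F(z^2,1,z)=\prod_{i=1}^6(z-z_i),\qquad F(1,-z,0)=-\prod_{i=7}^9(z-z_i).
\end{equation}
Following \eqref{c46}, define $P=\sum P_jt^j$ and $Q=\sum Q_jt^j$ by
\begin{equation}\label{PQ}
c_4(F-tG)=t^4-48P,\qquad c_6(F-tG)=-t^6+72t^2P-864Q.
\end{equation}

\begin{theorem}\label{formulaE7}
The $P_j$ and $Q_j$ lie in $\Q[L]$. For every marking $\phi$,
$$
p_j=\sigma_\phi(P_j)\quad(0\le j\le2),\qquad q_j=\sigma_\phi(Q_j)\quad(0\le j\le 3).
$$
\end{theorem}

\begin{example}
The following check is not used in the proofs. Extracting the coefficient of $t^2$ from the formula for $c_4$ in \cite{ART} gives
$$
6P_2=a_1a_5+b_1b_2+a_2b_1+a_4b_2-27.
$$
The adjoint character is $\chi_1=(a_1a_5-1)+(b_1b_2-1)+a_2b_1+a_4b_2$. So $\chi_1=6p_2+25$, as in \cite{KS}.
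\end{example}

\subsection{Proofs}\label{E7proofs}

\begin{proof}[Proof of Theorem \ref{formulaE7}]
By inspection, the coefficient of $X^iY^jZ^l$ in $F-tG$ involves only exponents of class $j-i$. By (C1), all exponents in $c_4(F-tG)$ and $c_6(F-tG)$ have class $0$. This proves the first assertion.

Fix $\phi$. As $k^*$ is divisible, the character $s\circ\phi$ extends from $L$ to $L'$. We use an extension to regard the $z_i$ and the coefficients of $F$ as elements of $k$.

\smallskip
\emph{Step 1: the plane model.} By (A), the nine sections $R_i=\phi(\eps_i-\eps_9)$ are pairwise disjoint $(-1)$-curves. Contracting them gives a smooth rational surface of Picard number $1$, that is, $\Proj^2$. The fibers map isomorphically onto the cubics through the nine image points. The sections $R_1,\dots,R_6$ have height $3/2$ and meet $\Theta_1$, while the other three meet $\Theta_0$. The self-intersections of $\Theta_1$ and $\Theta_0$ thus rise from $-2$ to $4$ and $1$, and these curves become a conic and a line.

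\smallskip
\emph{Step 2: collinear points.} The generic fiber $E$ is now a plane cubic. The three points which a line cuts on it have a sum $H\in M_\la$ independent of the line. The $R_i$ are cut out by another cubic, so $3H=\sum R_i=\phi(-9\eps_9)$. Since $M_\la$ is torsion-free, $H=\phi(-3\eps_9)$, and $s(H)=z_9^{-3}$.

A general line over $k$ meets $D^\circ$ transversally in three points. By Hensel's lemma, these are specializations of three collinear points of $E(k((u)))$, so the product of their values under $s$ is $s(H)$. Define $z=z_9s$ on $D^\circ$. We conclude that
\begin{itemize}
\item the $i$th base point has coordinate $z=z_i$, and
\item the three values of $z$ on a general line have product $1$.
\end{itemize}

\smallskip
\emph{Step 3: coordinates.} Choose coordinates on $\Proj^2$ so that the conic is parametrized by $(z^2:1:z)$. The line $\Theta_0$ joins the points $z=0,\infty$ of the conic, so it is $Z=0$. A general line $\alpha X+\beta Y+\gamma Z=0$ meets the conic in two points with product $\beta/\alpha$. Its third point $(1:-\alpha/\beta:0)$ must have $z=\alpha/\beta$, so $\Theta_0$ is parametrized by $(1:-z:0)$.

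Thus $D$ is the curve $G=0$. By \eqref{restrict7}, $F=0$ is another member of the pencil. Hence $F/G=\kappa t+\tau$ for some $\kappa\in k^*$ and $\tau\in k$.

\smallskip
\emph{Step 4: the node.} The contraction is an isomorphism near $N$, which maps to $(1:0:0)$. The coordinates $(\xi,\eta)=(-Y/X,Z/X)$ are adapted to $z$, and $G/F\equiv-\xi\eta$. As $z$ is a constant multiple of $s$, Lemma \ref{fiberE7} also gives $1/t\equiv-\xi\eta$. So $\kappa=1$.

\smallskip
\emph{Step 5: the invariants.} Over $k(t)$, the curve $E$ is isomorphic to the cubic defined by $f=F-(t+\tau)G$. By (C) and \eqref{c46}, there is $h\in k(t)^*$ with
$$
c_4(f)=h^4(t^4-48p),\qquad c_6(f)=h^6(-t^6+72t^2p-864q).
$$
The polynomials in parentheses are coprime, so $h$ has no finite pole. On the other hand, (C2) and \eqref{hesse}, with $m=-t$ and $\delta=t-a_3$, give
\begin{equation}\label{top}
c_4(F-tG)=t^4+O(t^2),\qquad c_6(F-tG)=-t^6+O(t^5).
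\end{equation}
Comparing leading terms shows that $h$ is constant and $h^4=h^6=1$. The coefficient of $t^3$ in $c_4(f)$ is then both $4\tau$ and $0$. Hence $f=F-tG$, and \eqref{PQ} gives $p=\sigma_\phi(P)$ and $q=\sigma_\phi(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{excellentE7}]
Let $\Lambda=(P_0,P_1,P_2,Q_0,\dots,Q_3)$. Its image $\la$ under $\sigma_\phi$ is algebraically independent, so $\Lambda$ is too. The domain $\Q[L]$ has dimension $n$ and its image has transcendence degree $n$, so $\sigma_\phi$ is injective. If $w\in W$, then $\phi w$ is another marking, and
$$
\sigma_\phi(w\Lambda)=\sigma_{\phi w}(\Lambda)=\sigma_\phi(\Lambda).
$$
Therefore the entries of $\Lambda$ are $W$-invariant.

Next we bound their degrees. Let $\nu=2(\eps_1+\eps_2+\eps_3)$, which is twice a minimal vector of $L$. Give $e^\mu t^j$ the degree $\langle\mu,\nu\rangle+j$, and give a sum the largest degree of its terms. The degrees of $z_1,\dots,z_9$ are $1,1,1,-1,-1,-1,0,0,0$. So $a_1,\dots,a_5$ have degrees $1,2,3,2,1$, and $b_1,b_2$ have degree $0$. It follows that the coefficient of $X^iY^jZ^l$ in $F-tG$ has degree at most $l$. By (C1), $c_d(F-tG)$ has degree at most $d$, whence
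\begin{equation}\label{bounds}
\deg P_j\le 4-j,\qquad \deg Q_j\le 6-j.
\end{equation}
For the entries of $\Lambda$ these bounds are $4,3,2,6,5,4,3$. The dimension count in Lemma \ref{count} below now gives (3).

Passing to fraction fields, $\Q(T)^W=k_0$, so $\Q(T)/k_0$ is Galois with group $W$. Suppose that $g\in\Gal(k/k_0)$ restricts to $w\in W$. For $\mu\in L$ we have
$$
s(g\phi(\mu))=g(e^\mu)=e^{w\mu}=s(\phi(w\mu)).
$$
Since $\sigma_\phi$ is injective, so is $s$ on $M_\la$, and $\rho_\la(g)=\phi w\phi^{-1}$. Thus $\rho_\la$ has image $W$ and kernel $\Gal(k/\Q(T))$. This proves (1) and (2).
\end{proof}

\section{The $E_8$ case}

\subsection{Results}

The second family is
$$
y^2=x^3+t^2x^2+(p_0+p_1t+p_2t^2)\,x+q_0+q_1t+\dots+q_4t^4+t^5,
$$
with $\la=(p_0,p_1,p_2,q_0,\dots,q_4)$. Replacing $(t,x,y)$ by $\big(2^{-6}t,\,2^{-10}x,\,2^{-15}(y+tx/2)\big)$ brings it to the form \eqref{W}, with
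$$
p(t)=\sum_{j=0}^2 2^{20-6j}p_jt^j,\qquad q(t)=t^5+\sum_{j=0}^4 2^{30-6j}q_jt^j.
$$
We work in the new coordinates. The function $(y+tx)/(y-tx)$ used for specialization in \cite{KS} becomes $s=(y+tx)/y$.

\begin{lemma}\label{fiberE8}
The fiber $D$ has type $\mathrm I_1$, and $s:D^\circ\to\G_m$ is an isomorphism of groups. At the node, $u\equiv-\xi\eta$ in adapted coordinates.
\end{lemma}

\begin{proof}
The equation at infinity is now $\bar y(\bar x+\bar y)=\bar x^3+u+u^2g$ for a polynomial $g$. This surface is smooth along $u=0$, so $D$ is the nodal cubic \eqref{param}. The coordinates $(\xi,\eta)=(-\bar y,\,\bar x+\bar y)$ are adapted, since on $D$ they equal $-s/(s-1)^3$ and $s^2/(s-1)^3$. The equation gives $u\equiv-\xi\eta$.
\end{proof}

So $M_\la\cong E_8$. This time take $\eps_1,\dots,\eps_9$ with $\langle\eps_i,\eps_j\rangle=\delta_{ij}-1/9$, spanning $L'=A_8^*$, and again let $L$ be the sublattice of class $0$. Its dual is generated by $A_8$ and the root $\eps_1+\eps_2+\eps_7$, and has determinant $9/3^2=1$. Hence $L\cong E_8$. We define markings, $\sigma_\phi$, $z_i$ and $\chi_i$ as before, and $T$ is the hypersurface $s_1\cdots s_8=r^3$.

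\begin{theorem}\label{excellentE8}
For any marking $\phi$, the map $\sigma_\phi$ is injective. Identify $\Q[L]$ with its image. Then
\begin{enumerate}
\item $\rho_\la$ identifies $\Gal(k_\la/k_0)$ with $W=W(E_8)$;
\item $k_\la$ is the purely transcendental extension $\Q(T)$ of $\Q$, and $\Q(T)^W=k_0$;
\item $\Q[L]^W=\Q[p_0,p_1,p_2,q_0,\dots,q_4]=\Q[\chi_1,\dots,\chi_8]$.
\end{enumerate}
In particular, the family is multiplicative excellent.
\end{theorem}

Let $a_j$ now be the $j$th elementary symmetric polynomial of $z_1,\dots,z_9$, so that $a_9=1$. Set
\begin{align*}
G&=XYZ+X^3-Y^3,\\
F&=Z^3+(a_8X-a_1Y)Z^2+\big((a_7-a_1)X^2-54XY+(a_2-a_8)Y^2\big)Z\\
&\qquad+(a_6-57)X^3+(a_2-a_5+a_8)X^2Y\\
&\qquad+(a_4-a_1-a_7)XY^2+(57-a_3)Y^3.
\end{align*}
Then
\begin{equation}\label{restrict8}
G(z,z^2,z^3-1)=0,\qquad F(z,z^2,z^3-1)=\prod_{i=1}^9(z-z_i).
\end{equation}
This determines $F$ up to adding a multiple of $G$, and the coefficient $-54$ is chosen to make \eqref{top} hold. Define $P$ and $Q$ by \eqref{PQ}.

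\begin{theorem}\label{formulaE8}
The $P_j$ and $Q_j$ lie in $\Q[L]$. For every marking $\phi$,
$$
2^{20-6j}p_j=\sigma_\phi(P_j)\quad(0\le j\le2),\qquad 2^{30-6j}q_j=\sigma_\phi(Q_j)\quad(0\le j\le4).
$$
\end{theorem}

\begin{example}
Here is a second check, again not used in the proofs. Put $A=a_1a_2+a_7a_8+a_1a_5+a_4a_8+a_2a_7$. The coefficient of $t^2$ in $c_4(F-tG)$ gives
$$
6P_2=A-25a_1a_8-27(a_3+a_6)+2349.
$$
The branching rules to $A_8$ for the representations of dimensions $248$ and $3875$ read $\chi_8=a_1a_8+a_3+a_6-1$ and $\chi_1=A-2(a_3+a_6)-1$. So $1536\,p_2=\chi_1-25\chi_8+2325$, which agrees with \cite{KS}.
\end{example}

\subsection{Proofs}

We follow Section \ref{E7proofs}, and give every point at which the argument changes.

\begin{proof}[Proof of Theorem \ref{formulaE8}]
The coefficient of $X^iY^jZ^l$ in $F-tG$ again has class $j-i$, so $P_j,Q_j\in\Q[L]$. In Step 1 all differences of the $R_i$ have height $2$, and $D$ becomes a nodal plane cubic. Step 2 is unchanged.

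In Step 3, the map from the normalization of $D$ to $\Proj^2$ is given by a three-dimensional space of polynomials of degree at most $3$ in $z$. By Step 2 the roots of a general member have product $1$, so its leading and constant coefficients add up to zero. The space therefore has the basis $z,z^2,z^3-1$, which we take as $X,Y,Z$. By \eqref{restrict8}, $D$ is the curve $G=0$ and $F=0$ is another member of the pencil. So $F/G=\kappa t+\tau$.

In Step 4, the node is $(0:0:1)$. The coordinates $(\xi,\eta)=(-X/Z,Y/Z)$ are adapted to $z$, and $G/F\equiv-\xi\eta$. Lemma \ref{fiberE8} gives $\kappa=1$.

In Step 5, the diagonal part of $F-tG$ has $m=-t-54$ and $\delta=-t^2+O(t)$. The coefficient of $t^3$ in $m^4-216\,\delta m$ is $4\cdot54-216=0$. Thus \eqref{top} holds, and we conclude as before that $p=\sigma_\phi(P)$ and $q=\sigma_\phi(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{excellentE8}]
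Let $\Lambda=(P_0,P_1,P_2,Q_0,\dots,Q_4)$. By Theorem \ref{formulaE8}, $\sigma_\phi(\Lambda)$ is algebraically independent and does not depend on $\phi$. As for $E_7$, it follows that $\sigma_\phi$ is injective and that $\Lambda$ consists of algebraically independent invariants.

Define degrees using the root $\nu=\eps_1-\eps_9$. Then $z_1$ has degree $1$, $z_9$ has degree $-1$, and the other $z_i$ have degree $0$. Every coefficient of $F-tG$ has degree at most $1$, so $c_d(F-tG)$ has degree at most $d$, and \eqref{bounds} holds. The bounds are now $4,3,2,6,5,4,3,2$, and Lemma \ref{count} gives (3). The deduction of (1) and (2) from (3) is unchanged.
\end{proof}

\section{Counting invariant Laurent polynomials}

It remains to prove the criterion used above. It is a multiplicative counterpart of the usual recognition of basic invariants of a reflection group by their degrees.

The group $W$ is transitive on the minimal vectors of $L$. So we may choose simple roots such that $\nu=2\omega_7$ for $E_7$ and $\nu=\omega_8$ for $E_8$, where the fundamental weights $\omega_i$ are numbered as in \cite{B}. The number $d_i=\langle\omega_i,\nu\rangle$ is the coefficient of the $i$th simple root in $\nu$. By \cite[Planches VI and VII]{B},
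$$
(d_1,\dots,d_n)=
\begin{cases}
(2,3,4,6,5,4,3)&\text{for }E_7,\\
(2,3,4,6,5,4,3,2)&\text{for }E_8.
\end{cases}
$$
Up to order, these are the bounds we found for the entries of $\Lambda$.

\begin{lemma}\label{count}
If $f_1,\dots,f_n\in\Q[L]^W$ are algebraically independent and $\deg f_i\le d_i$, then $\Q[L]^W=\Q[f_1,\dots,f_n]$. The characters $\chi_1,\dots,\chi_n$ satisfy these hypotheses.
\end{lemma}

\begin{proof}
Fix $d\ge0$. Let $V$ be the space of invariants of degree at most $d$, and let $I$ be the finite set of tuples $(m_1,\dots,m_n)$ of non-negative integers with $\sum m_id_i\le d$. An invariant is determined by its coefficients at the dominant weights $\sum m_i\omega_i$, and for an element of $V$ these vanish outside $I$. So $\dim V\le|I|$. The monomials $f_1^{m_1}\cdots f_n^{m_n}$ indexed by $I$ lie in $V$ and are linearly independent, so they form a basis of $V$. As $d$ is arbitrary, the $f_i$ generate $\Q[L]^W$.

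Every weight in $\chi_i$ is $\omega_i$ minus a sum of positive roots, and $\nu$ is dominant, so $\deg\chi_i=d_i$. Distinct monomials in the $\chi_i$ have distinct highest weights, and are therefore linearly independent.
\end{proof}

\begin{remark}
Give $p_j$ the weight $4-j$ and $q_j$ the weight $6-j$. The proof shows that an invariant of degree at most $d$ is a polynomial of weight at most $d$ in $\la$. In particular $\chi_i$ has weight $d_i$, which accounts for the shape of the tables in \cite{KS}.
\end{remark}

\end{document}
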